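# Relative Completeness for Logic Programs with Aggregates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equivalence of answer set programs can be established by translating them into first-order sentences and reasoning in an extension of the logic of here-and-there. We show that this method is complete, relative to arithmetic, for safe programs and finite stable models. Under a hypothesis expressing finiteness, the system $HT_\#$ of Fandinno and Lifschitz proves every such equivalence by a finite derivation. The programs may use recursive *count*, *sum*, *min* and *max* aggregates with arbitrary comparisons. The same axioms give a complete method for verifying programs with input, output and private predicates, with no tightness restriction.

## 1 Introduction

When part of an answer set program is rewritten, the new rules should produce the same stable models as the old ones, whatever the rest of the program may be. This requirement is known as strong equivalence (Lifschitz et al. 2001).

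To verify it for mini-gringo with counting (MGC; Lifschitz 2022), Fandinno and Lifschitz (2025) use a translation $\tau^*$ of rules into sentences, and a deductive system $HT_\#$. The system contains induction, recursive axioms for counting, and all true facts about integers and the order of terms. They prove that it is sound and ask whether it is complete. A similar question had been asked for programs without aggregates (Lifschitz 2021, Section 7). The published completeness theorems for these languages (Fandinno and Lifschitz 2023, 2025) use $\omega$-rules, so that their derivations are infinite.

The 2025 paper poses two more problems. One is to cover other aggregates and comparison symbols. The other is to cover equivalence with respect to a user guide, where programs have input, output and private predicates.

We solve these three problems for safe programs and finite stable models, which is the case that arises when a grounder terminates. This case needs its own treatment, because some familiar rewritings are correct only for finite models. In the presence of the constraints
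$$\leftarrow q(X,Y)\land \mathit{not}\ \mathit{row}(X),\qquad \leftarrow q(X,Y)\land q(X,Y')\land Y\neq Y',$$
a programmer may replace
$$\leftarrow \mathit{row}(X)\land \mathit{count}\{Y:q(X,Y)\}\le 0$$
by
$$\leftarrow \mathit{count}\{X:\mathit{row}(X)\}=Z\land \mathit{count}\{X,Y:q(X,Y)\}\le Z-1 .$$
This change preserves finite stable models in every context. It is not a strong equivalence, because the last constraint is vacuous when there are infinitely many rows.

Section 2 reviews the background. Section 3 represents all four aggregates using the counting predicates that $HT_\#$ already has. In Section 4 we show that $HT_\#$ proves every equivalence of the kind just illustrated, once finiteness is added as a hypothesis. For safe programs without aggregates the hypothesis can be dropped, so that induction replaces the $\omega$-rules.

Section 5 determines exactly how much arithmetic a proof needs. Section 6 gives a complete first-order method for programs with private predicates. It also shows that for infinite stable models even $\omega$-rules cannot provide such a method. Proofs are in the appendix.

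The notion of completeness relative to arithmetic, and the use of coding to establish it, come from program logics (Cook 1978; Harel 1979). In our setting the predicates are uninterpreted, their arguments need not be numbers, and the logic is not classical. We show that the axioms of $HT_\#$ nevertheless provide the coding.

Earlier first-order representations of sums use a sort for sets (Fandinno et al. 2024; Cabalar et al. 2026). They characterize stable models in terms of standard interpretations. The system ANTHEM verifies equivalence with respect to a user guide for tight programs without private recursion (Fandinno et al. 2023, 2025), and Heuer (2025) applies ordered completion to non-tight programs. We know of no earlier completeness theorem for finite proofs of that kind of equivalence.

## 2 Background

The notation follows Fandinno and Lifschitz (2025), except that we allow more aggregate atoms.

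### 2.1 Programs

*Precomputed terms* form a totally ordered set in which the numerals are contiguous. We identify numerals with integers. *Terms* are built from precomputed terms and variables by the operations $|\ |$, $+$, $-$, $\times$, $/$, $\backslash$ and $..$ (interval). A ground term has a finite set of *values*. A *literal* is an atom $p(\mathbf t)$ preceded by at most two occurrences of *not*. A *comparison* is $t_1\prec t_2$, where $\prec$ is one of $=,\ne,<,>,\le,\ge$.

An *aggregate element* $E$ has the form $\mathbf X:\mathbf L$. Here $\mathbf L$ is a conjunction of literals and comparisons, and $\mathbf X$ is a tuple of distinct variables that occur in it. An *aggregate atom* has the form
$$\mathit{op}\{E\}\prec t,$$
where $\mathit{op}$ is *count*, *sum*, *min* or *max*, and $t$ contains no intervals. MGC allows only *count* with $\ge$ and $\le$. As in MGC, $\mathit{count}\{E\}=t$ abbreviates the conjunction of these two atoms.

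For a finite set $\Delta$ of tuples, $\mathit{count}(\Delta)$ is its cardinality, and $\mathit{sum}(\Delta)$ adds up, over its tuples, the first components that are integers. The operations *min* and *max* return the least and the greatest first component. When they are used, we assume that the order has endpoints *inf* and *sup*, and set $\min(\emptyset)=\mathit{sup}$ and $\max(\emptyset)=\mathit{inf}$.

A *rule* has a body, which is a conjunction of literals, comparisons and aggregate atoms, and a head, which is $p(\mathbf t)$, $\{p(\mathbf t)\}$ or empty. A variable is *local* if it occurs only within aggregate elements, and *global* otherwise. The tuples $\mathbf X$ must consist of local variables. A *program* is a finite set of rules. Recursion through aggregates is allowed.

### 2.2 Stable models

A program $\Pi$ is interpreted as an infinitary propositional formula $\tau\Pi$. Consider sets $H\subseteq T$ of precomputed atoms as the two worlds of a Kripke model, numbered 0 ("here") and 1 ("there"). A set $T$ is a *stable model* of a set of formulas if $\langle T,T\rangle$ satisfies them and no $\langle H,T\rangle$ with $H\subsetneq T$ does (Truszczyński 2012).

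We only need to know when $\langle H,T\rangle$ satisfies $\tau\Pi$. This happens when it satisfies every *instance* of every rule, obtained by giving values to the global variables. Satisfaction of an instance is defined as follows.

- **(S1)** An atom $p(\mathbf t)$ holds at world $w$ if $p(\mathbf r)$ is true at $w$ for some values $\mathbf r$ of $\mathbf t$. The literal $\mathit{not}\ p(\mathbf t)$ holds if some such $p(\mathbf r)$ is false at 1, and $\mathit{not\ not}\ p(\mathbf t)$ holds if some such $p(\mathbf r)$ is true at 1. A comparison holds if it holds between some values of its terms.
- **(S2)** The *extension* $E^w$ of $\mathbf X:\mathbf L$ consists of the values of $\mathbf X$ for which $\mathbf L$ holds at $w$, for some values of the other local variables. The atom $\mathit{op}\{E\}\prec t$ holds at $w$ if $t$ has a value $r$ such that $\mathit{op}(E^{w'})\prec r$ for all $w'\ge w$.
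- **(S3)** The head $p(\mathbf t)$ holds at $w$ if $p(\mathbf r)$ is true at $w$ for all values $\mathbf r$ of $\mathbf t$. The head $\{p(\mathbf t)\}$ holds at $w$ if each such $p(\mathbf r)$ is true at $w$ or false at 1. The empty head never holds. The instance is satisfied if its head holds at each world where its body holds.

For finite extensions, (S2) is the semantics of Ferraris (2005) and Gebser et al. (2015), and it agrees with that of MGC. The infinitary formula used there has one conjunct for each $\Delta$ that violates the comparison. That conjunct fails at $w$ exactly when $\Delta=E^{w'}$ for some $w'\ge w$. Infinite extensions will not arise in our theorems.

### 2.3 Representing rules by formulas

Formulas have a sort *general* with a subsort *integer*. The letters $I,M,N$ are integer variables. The signature $\sigma_0$ contains the precomputed terms, the functions $|\ |,+,-,\times$ on integers, the comparison symbols, and the *ordinary* predicate symbols $p/n$.

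A formula $\mathit{val}_t(Z)$, which contains no ordinary predicates, says that $Z$ is a value of $t$. It requires the arguments of operations to be integers. The translation $\tau^B$ transcribes (S1). For instance, $\tau^B(\mathit{not}\ p(t))$ is $\exists Z(\mathit{val}_t(Z)\land\neg p(Z))$.

Let $F$ be a formula over $\sigma_0$ whose free variables are among disjoint lists $\mathbf X,\mathbf V$ of general variables. For each such $F$, the signature $\sigma_2$ adds predicates $\mathit{Atleast}_F$, $\mathit{Atmost}_F$ and $\mathit{Start}_F$, which count values of $\mathbf X$. We omit the lists from their names.

For an aggregate element $\mathbf X:\mathbf L$, let $\mathbf V$ be its global variables and $\mathbf W$ its local variables outside $\mathbf X$. Let $F$ be $\exists\mathbf W\,\tau^B(\mathbf L)$. The atom $\mathit{op}\{\mathbf X:\mathbf L\}\prec t$ is represented by
$$\exists Z(\mathit{val}_t(Z)\land G).\tag{1}$$
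For *count* with $\ge$, the formula $G$ is $\mathit{Atleast}_F(\mathbf V,Z)$. For *count* with $\le$, it is $\mathit{Atmost}_F(\mathbf V,Z)$.

Up to intuitionistic equivalence, $\tau^*R$ is the universal closure of an implication $R^\circ$ whose free variables are the global variables of the rule $R$. Its antecedent is the conjunction of the formulas representing the body. Its consequent is $\forall\mathbf Z(\mathit{val}_{\mathbf t}(\mathbf Z)\to p(\mathbf Z))$, or $\forall\mathbf Z(\mathit{val}_{\mathbf t}(\mathbf Z)\to p(\mathbf Z)\lor\neg p(\mathbf Z))$, or $\bot$, according to the head. The sentence $\tau^*\Pi$ is the conjunction of the sentences $\tau^*R$ over the rules of $\Pi$.

### 2.4 Deductive system $HT_\#$

The system $\mathit{SQHT}^=$ is intuitionistic logic with the schemas $F\lor(F\to G)\lor\neg G$ and $\exists X(F\to\forall XF)$, and with excluded middle for comparisons. An *HT-interpretation* is a Kripke model with two worlds and constant domains, in which functions and comparisons are the same at both worlds. We use the following theorem (Fandinno and Lifschitz 2023, Theorem 2), which holds for any many-sorted signature.

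*A sentence is derivable from a set $\Gamma$ of sentences in $\mathit{SQHT}^=$ iff it is satisfied by every HT-interpretation that satisfies $\Gamma$.*

The system $HT_\#$ extends $\mathit{SQHT}^=$ over $\sigma_2$ by four groups of axioms, all understood as universally closed.

- *Std*: all sentences over $\sigma_0$ without ordinary predicates that are true of the precomputed terms.
- *Ind*: $G(0)\land\forall N(N\ge0\land G(N)\to G(N+1))\to\forall N(N\ge 0\to G(N))$, for all formulas $G$.
- $D_0$, where tuples are compared lexicographically:
$$N\le0\to \mathit{Start}_F(\mathbf X,\mathbf V,N),\qquad \mathit{Start}_F(\mathbf X,\mathbf V,1)\leftrightarrow F,$$
$$N>0\to\big(\mathit{Start}_F(\mathbf X,\mathbf V,N+1)\leftrightarrow F\land\exists\mathbf U(\mathbf X<\mathbf U\land \mathit{Start}_F(\mathbf U,\mathbf V,N))\big).$$
- $D_1$:
$$\mathit{Atleast}_F(\mathbf V,Y)\leftrightarrow\exists\mathbf XN(\mathit{Start}_F(\mathbf X,\mathbf V,N)\land N\ge Y),$$
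$$\mathit{Atmost}_F(\mathbf V,Y)\leftrightarrow\forall\mathbf XN(\mathit{Start}_F(\mathbf X,\mathbf V,N)\to N\le Y).$$

## 3 Representing other aggregates

To extend $\tau^*$, we specify the formula $G$ in (1) for the remaining aggregate atoms. Write $\mathit{Ge}(N)$ for $\mathit{Atleast}_F(\mathbf V,N)$. For *count* with $<$, $>$ or $\ne$, the formula $G$ is
$$\forall N\big(\mathit{Ge}(N)\to N\prec Z\lor \mathit{Ge}(N+1)\big).\tag{2}$$

A sum is the difference of two counts. Let $X_1$ be the first member of $\mathbf X$, and let $U$ be a new general variable. Define $\mathit{Ge}_+$ and $\mathit{Ge}_-$ like $\mathit{Ge}$, but counting the values of $\mathbf X,U$ that satisfy
$$F\land\exists I(X_1=I\land 0<U\le I)\qquad\text{and}\qquad F\land\exists I(X_1=I\land I\le U<0),$$
respectively. For *sum*, the formula $G$ is
$$\forall MN\big(\mathit{Ge}_+(M)\land \mathit{Ge}_-(N)\to M-N\prec Z\lor \mathit{Ge}_+(M+1)\lor \mathit{Ge}_-(N+1)\big).\tag{3}$$

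For *min*, it is
$$(\mathit{sup}\prec Z\lor\exists\mathbf XF)\land\forall\mathbf X\big(F\to X_1\prec Z\lor\exists\mathbf U(F^{\mathbf X}_{\mathbf U}\land U_1<X_1)\big).\tag{4}$$
For *max*, replace *sup* by *inf* and $U_1<X_1$ by $U_1>X_1$. No new symbols or axioms are needed.

## 4 Completeness of $HT_\#$

Let $S$ be a finite set of ordinary predicate symbols. A set of atoms is *$S$-finite* if it contains only finitely many atoms with predicates in $S$. Programs $\Pi_1,\Pi_2$ are *$S$-equivalent* if $\{\tau\Pi_1\}\cup\Phi$ and $\{\tau\Pi_2\}\cup\Phi$ have the same $S$-finite stable models, for every set $\Phi$ of infinitary formulas.

For $S=\emptyset$ this is strong equivalence. If $S$ contains all predicates of both programs, it means having the same finite stable models in every context, and we call it *finite equivalence*.

A rule is *$S$-safe* if it satisfies two conditions. In both, equations may be written either way round.

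- **(G)** Its global variables can be listed so that, for each $Y$ in the list, some conjunct of the body is
  - (a) an atom with $Y$ as an argument, or
  - (b) a literal or comparison with $Y$ in the scope of an operation, or
  - (c) $Y=t$ or $\mathit{op}\{E\}=Y$, where the global variables of $t$ or $E$ precede $Y$.
- **(L)** The local variables of each aggregate element $\mathbf X:\mathbf L$ can be listed so that, for each $Y$ in the list, some conjunct of $\mathbf L$ is
  - (a) an atom with predicate in $S$ and with $Y$ as an argument, or
  - (b) $Y=t$, where every variable of $t$ is global or precedes $Y$.

A program is $S$-safe if its rules are. It is *safe* if it is $S$-safe for the set $S$ of all its predicates. This includes the programs of our language that are safe in the sense of ASP-Core-2 (Calimeri et al. 2020).

Let $\mathit{Dom}_S(X)$ be the formula over $\sigma_0$ saying that $X$ is an argument of some true atom with predicate in $S$. Let $\mathit{Fin}_S$ be the sentence $\exists N\,\mathit{Atmost}_{\mathit{Dom}_S}(N)$, and let $\mathit{Fin}_\emptyset$ be $\top$.

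**Theorem 1.** *For any $S$-safe programs $\Pi_1$ and $\Pi_2$, the formula*
$$\mathit{Fin}_S\to(\tau^*\Pi_1\leftrightarrow\tau^*\Pi_2)\tag{5}$$
*is provable in $HT_\#$ iff $\Pi_1$ and $\Pi_2$ are $S$-equivalent.*

The proof is in Appendix A.4. In particular, $HT_\#$ is complete for finite equivalence of safe programs. Predicates outside $S$ may be infinite, so the theorem also applies to strong equivalence itself.

**Corollary 1.** *Two $\emptyset$-safe programs $\Pi_1,\Pi_2$ are strongly equivalent iff $\tau^*\Pi_1\leftrightarrow\tau^*\Pi_2$ is provable in $HT_\#$. If they are strongly equivalent and contain no aggregates, then Std and the instances of Ind over $\sigma_0$ are the only axioms needed beyond $\mathit{SQHT}^=$.*

For $\emptyset$-safe programs this answers the question of Lifschitz (2021, Section 7), with *Std* in place of his axioms about arithmetic and order. The class includes his counterexample to the completeness of the system without induction.

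## 5 Deductive system $HT_\#^-$

Some reliance on arithmetic is unavoidable. For a polynomial $g$, the constraint $\leftarrow p(\mathbf X)\land g(\mathbf X)=0$ is finitely equivalent to the empty program iff $g$ has no integer root. So finite equivalence is not recursively enumerable (Matiyasevich 1993). We show now that this is the only obstacle to a complete effective system.

Let $C$ be the set of precomputed terms other than numerals that occur in $\Pi_1,\Pi_2$. Include *inf* and *sup* if *min* or *max* is used. The members of $C\cup\{0\}$ cut the order into finitely many open intervals. The non-numerals in one such interval form a *gap*.

The system $HT^-_\#$ is obtained from $HT_\#$ by removing all object constants except numerals and members of $C$, and replacing *Std* by the following decidable subset.

1. The integers form a discretely ordered commutative ring, with $-$, $|\ |$ and the numerals defined as usual.
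2. The relation $<$ is a strict total order, the other comparisons are defined from it as usual, and anything between two integers is an integer.
3. The members of $C$ are not integers, and $C\cup\{0\}$ is ordered as it is among the precomputed terms.
4. For each gap that has a finite number $g\ge 0$ of elements: this gap has at most $g$ elements.

A formula is *arithmetical* if it is built from comparisons between integer terms, using integer variables only. By PA we denote the classical theory with the axioms of group 1 and induction for arithmetical formulas. It is Peano arithmetic with negative numbers.

**Theorem 2.** *From $S$, two $S$-safe programs $\Pi_1,\Pi_2$, and the axioms of groups 3 and 4, one can compute an arithmetical sentence $\mathit{VC}$ such that*

*(a) $\mathit{VC}$ is true iff $\Pi_1$ and $\Pi_2$ are $S$-equivalent;*

*(b) for every set $\Gamma$ of arithmetical sentences, (5) is derivable from $\Gamma$ in $HT^-_\#$ iff $\mathit{VC}$ is derivable from $\Gamma$ in PA.*

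The proof is in Appendix A.4. The sentence $\mathit{VC}$ is a direct arithmetization of "there is no countermodel." Thus the effective system $HT^-_\#$ proves (5) exactly when Peano arithmetic proves that statement.

## 6 Programs with private predicates

Let $A\subseteq B$ be finite sets of ordinary predicate symbols. Contexts may use the predicates in $A$, and the predicates in $B$ are observed. Let $P_i$ consist of $B$ and the predicates of $\Pi_i$. After renaming private predicates we can assume that $P_1\cap P_2=B$.

We write $\Pi_1\sqsubseteq\Pi_2$ if the following holds for every set $\Phi$ of infinitary formulas with predicates in $A$: each finite stable model of $\{\tau\Pi_1\}\cup\Phi$ has the same $B$-atoms as some finite stable model of $\{\tau\Pi_2\}\cup\Phi$. This is a version, for finite models, of the inclusion relation of Eiter et al. (2005).

If $A=B$, inclusion in both directions is equivalence in all contexts, with auxiliary predicates hidden. If $A$ consists of input predicates, which do not occur in heads, and $B\setminus A$ consists of output predicates, then it is enough to consider contexts that are finite sets of facts (Appendix A.5). This gives equivalence with respect to a user guide (Fandinno et al. 2023), for finite inputs and finite stable models.

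Our proof method resembles the refinement mappings of Abadi and Lamport (1991). Let $\mathbf u$ be a list of new ordinary predicates $u_p$, one for each $p\in P_i$. Following Ferraris et al. (2011), define $G[\mathbf u]$ for formulas $G$ without *Start*:

- $p$ is replaced by $u_p$, and $\mathit{Atleast}_F$ by $\mathit{Atleast}_{F[\mathbf u]}$;
- other atomic formulas and $\bot$ are unchanged;
- the operation commutes with $\land,\lor,\forall,\exists$;
- $(G_1\to G_2)[\mathbf u]$ is $(G_1[\mathbf u]\to G_2[\mathbf u])\land(G_1\to G_2)$.

Let $\mathit{Below}_i(\mathbf u)$ say that $(\tau^*\Pi_i)[\mathbf u]$ holds, that each $u_p$ is contained in $p$, and that at least one of these inclusions is proper. We write $=_A$ for agreement of two lists on the predicates corresponding to $A$.

Take two such lists $\mathbf u',\mathbf u$ for $P_1$, and one list $\mathbf v$ for $P_2$. A *simulation* is a conjunction $\mathit{Def}$ of explicit definitions $\forall\mathbf X(q(\mathbf X)\leftrightarrow G_q)$ over $\sigma_2$, one for each $q$ in $P_2\setminus B$, $\mathbf u'$ and $\mathbf u$. The ordinary predicates of $G_q$, including those in subscripts, must belong to $P_1$. When $q$ is in $\mathbf u$, they may also belong to $P_2$ or $\mathbf v$. The *obligation* of the simulation is the sentence
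$$\begin{aligned}&\mathit{Fin}_{P_1}\land\tau^*\Pi_1\land \mathit{Def}\land\neg(\mathit{Below}_1(\mathbf u')\land\mathbf u'=_AP_1)\\&\qquad\to\ \mathit{Fin}_{P_2}\land\tau^*\Pi_2\land\big(\mathit{Below}_2(\mathbf v)\to \mathit{Below}_1(\mathbf u)\land\mathbf u=_A\mathbf v\big).\end{aligned}\tag{6}$$

So a simulation constructs the private part of a model of $\Pi_2$, and converts each challenge $\mathbf v$ to its stability into a challenge $\mathbf u$ for $\Pi_1$. The list $\mathbf u'$ lets the proof use the minimality of the model of $\Pi_1$.

For example, let $\Pi_1$ be $q\leftarrow p$, let $\Pi_2$ consist of $r\leftarrow p$, $r\leftarrow r$ and $q\leftarrow r$, and let $A=B=\{p,q\}$. The definitions $r\leftrightarrow p$, $u_p\leftrightarrow v_p$ and $u_q\leftrightarrow v_q$ make (6) provable, with any choice of $\mathbf u'$.

**Theorem 3.** *For any safe programs $\Pi_1$ and $\Pi_2$, we have $\Pi_1\sqsubseteq\Pi_2$ iff the obligation of some simulation is derivable from the axioms of $HT_\#$ in classical first-order logic.*

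The proof is in Appendix A.5. Finiteness is essential in this theorem.

**Proposition 1.** *If infinite stable models are allowed in the definition of $\sqsubseteq$, then this relation is $\Pi^1_2$-hard, even for safe MGC programs and $A=\emptyset$.*

The proof is in Appendix A.6. Derivability by $\omega$-rules from a hyperarithmetical set of axioms is a $\Pi^1_1$ property. Hence no such system is complete for that relation, however the proof obligations are computed.

## 7 Conclusion

For safe programs and finite stable models, counting and induction are sufficient for verification. This covers the four aggregates considered here, positive recursion, and private predicates. Any remaining incompleteness of the effective system $HT^-_\#$ for such equivalences is an incompleteness of Peano arithmetic.

The completeness theorems make no claim about unsafe rules or about aggregates over infinite sets. They also do not say that proofs are easy to find, since the induction formulas and simulations constructed below use arithmetical coding. Finding simpler ones automatically is a topic for future work, as is the treatment of uninterpreted function symbols.

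## Appendix A: Proofs

Fix $S$, $C$ and a finite set $P$ of ordinary predicates that contains $S$ and the predicates of the programs under consideration. These programs are $S$-safe. A *model* is an HT-interpretation that satisfies the axioms of $HT^-_\#$. Its signature may omit ordinary predicates outside $P$.

An *atom* of a model is an expression $p(\mathbf d)$, where $p\in P$ and $\mathbf d$ is a tuple of elements. The *$S$-atoms* of a model are the atoms with predicate in $S$ that are true at world 1.

### A.1 Induction and coding

A model $\mathcal M$ can be viewed as a classical structure $\mathcal M^c$, with relations $p^0\subseteq p^1$ for each predicate $p$ other than comparisons. "Definable" means definable in $\mathcal M^c$ with parameters. The truth of a fixed formula at a fixed world is definable.

**Lemma 1.** *The structure $\mathcal M^c$ satisfies induction for all classical formulas.*

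*Proof.* If the two worlds coincide, then satisfaction is classical, and the claim is *Ind*.

Otherwise, some atomic formula $Q$ with parameters holds at 1 and fails at 0. We use the translation of Friedman (1978). Write a classical formula $\varphi$ using $\bot,\land,\lor,\to,\forall,\exists$. Obtain $\varphi^Q$ by replacing

- $p^0(\mathbf x)$ with $p(\mathbf x)\lor Q$, and $p^1(\mathbf x)$ with $\neg\neg p(\mathbf x)\lor Q$;
- each comparison $c$ with $c\lor Q$, and $\bot$ with $Q$.

By induction on $\varphi$, the formula $\varphi^Q$ always holds at 1, and it holds at 0 iff $\varphi$ is true. So the instance of *Ind* for $\varphi^Q$, evaluated at 0, gives induction for $\varphi$. ∎

Thus the integers of $\mathcal M$ form a model $\mathcal N$ of PA, possibly nonstandard. We use the usual consequences of induction (Hájek and Pudlák 1993, Chapter I). A bounded definable set of tuples of integers is *coded* by an integer and has a cardinality in $\mathcal N$. A definable function into the integers is bounded on bounded sets. A nonempty coded set has extreme elements in any definable total order. The pigeonhole principle holds for coded sets.

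A *frame* $f$ over $\mathcal N$ is obtained by adding new elements
$$d_{-a}<\dots<d_{-1}\quad\text{below the integers},\qquad d_1<\dots<d_b\quad\text{above them},$$
where $a,b\ge 0$ belong to $\mathcal N$, and interpreting $C$ so that the axioms of groups 3 and 4 hold. A frame is coded by one integer, and its elements can be represented by integers. *Box $n$* of the frame consists of all new elements and the integers in $[-n,n]$. An atom or a tuple *lies in* a box or frame if all its components do.

A frame is *embedded* in a model with integers $\mathcal N$ if its new elements are identified with elements of the model, preserving the order and $C$. We also require that induction remain true when the function $i\mapsto d_i$ is added to $\mathcal M^c$. Then every definable set of tuples or atoms that lies in a box is coded.

**Lemma 2.** *Let $\mathcal M$ satisfy $\mathit{Fin}_S$, and let $\mathbf v$ be a tuple of its elements. Some embedded frame has a box in which $\mathbf v$ and all $S$-atoms lie. If $\mathbf v$ is empty, the frame and its embedding are defined by formulas without parameters that do not depend on $\mathcal M$.*

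*Proof.* Let $D$ be the set of arguments of $S$-atoms. Write $s(x,N)$ if $\mathit{Start}_{\mathit{Dom}_S}(x,N)$ holds at 1. By $\mathit{Fin}_S$ and $D_1$, there is $n_0$ such that $s(x,N)$ implies $N\le n_0$. By $D_0$, we have $s(x,1)$ for $x\in D$. So for $x\in D$ there is a greatest $N$ with $s(x,N)$. Call it $r(x)$.

If $x<y$ belong to $D$, then $D_0$ gives $s(x,r(y)+1)$, so that $r(x)>r(y)$. Thus $r$ is a definable injection of $D$ into $[1,n_0]$. Applying its inverse, we see that the integers in $D$ are bounded. (If $S=\emptyset$, then $D$ is empty and none of this is needed.)

Let $D'$ be the set of non-integers in $D$, $C$ and $\mathbf v$. Extend $r$ to $D'$ by assigning distinct negative numbers to the additional elements. Every definable subset of $D'$ now has a cardinality, that of its image under $r$.

Give each $x>0$ in $D'$ the index $|\{y\in D':0<y\le x\}|$, and each $x<0$ in $D'$ the index $-|\{y\in D':x\le y<0\}|$. This map is strictly increasing. By the pigeonhole principle, its range has the form $[-a,b]\setminus\{0\}$. The axioms of groups 3 and 4 are inherited from $\mathcal M$, so we have a frame. Its embedding is definable, and Lemma 1 applies. ∎

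**Lemma 3.** *Let a frame be embedded in $\mathcal M$. For a formula $F$ over $\sigma_0$ and values $\mathbf v$ of $\mathbf V$, let $E^w$ be the set of values of $\mathbf X$ for which $F$ holds at $w$. If $E^1$ lies in a box, then*

- *$\mathit{Atleast}_F(\mathbf v,y)$ holds at $w$ iff $|E^w|\ge y$;*
- *$\mathit{Atmost}_F(\mathbf v,y)$ holds at $w$ iff $|E^1|\le y$.*

*Proof.* The two sides of an equivalence satisfied by $\mathcal M$ agree at each world. We claim that for $N\ge1$, the atom $\mathit{Start}_F(\mathbf x,\mathbf v,N)$ holds at $w$ iff $\mathbf x\in E^w$ and at least $N$ members of $E^w$ are $\ge\mathbf x$. This follows from $D_0$ by induction on $N$. In the right-to-left part of the induction step, take $\mathbf U$ to be the least member of $E^w$ above $\mathbf x$.

Hence, for every integer $N$, the formula $\exists\mathbf X\,\mathit{Start}_F(\mathbf X,\mathbf v,N)$ holds at $w$ iff $N\le|E^w|$. Both assertions follow by $D_1$, since $E^0\subseteq E^1$. ∎

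In particular, a model whose $S$-atoms lie in a box satisfies $\mathit{Fin}_S$.

### A.2 Instances of rules

Clauses (S1)–(S3) can be read in any model, provided that the extensions lie in a box. The values of terms are given by *val*, and aggregate operations are computed on coded sets in $\mathcal N$.

**Lemma 4.** *There is a function $\beta(n)=(n+2)^k$, with $k\ge1$ depending only on the programs, that has the following property. Let $R$ be one of their rules, and let $\mathbf v$ and all $S$-atoms of $\mathcal M$ lie in box $n$ of an embedded frame. Then*

*(a) the extensions in instance $\mathbf v$ of $R$ lie in box $\beta(n)$, and $\mathcal M\models R^\circ(\mathbf v)$ iff this instance is satisfied according to (S1)–(S3);*

*(b) whether this is so depends only on $\mathcal N$, the frame, $\mathbf v$, and the truth values at the two worlds of the atoms in box $\beta(n)$.*

*Proof.* Suppose that the variables of a term have values in box $m$. By induction on the term, its values are determined by $\mathcal N$ and the frame, and they lie in box $(m+2)^j$, where $j$ depends only on the term.

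Now go through the list of local variables in (L). Each of them is an argument of an $S$-atom, or a value of a term whose variables are global or come earlier. So every assignment that makes $\mathbf L$ hold at some world lies in a box of radius polynomial in $n$. Choose $k$ so that box $\beta(n)$ contains that box, and also all values that the terms of $R$ take for $\mathbf v$ and assignments in that box.

Then the extensions lie in box $\beta(n)$. They depend only on the data in (b), and so does the truth of the literals, the comparisons and the head. Thus (b) follows from (a).

For literals, comparisons and heads, $R^\circ$ is a transcription of (S1) and (S3). Consequently $F$ holds at $w$ exactly for the tuples in $E^w$. It remains to show that $G$ in (1) holds at $w$ iff $\mathit{op}(E^{w'})\prec Z$ for all $w'\ge w$.

*Case 1: count with $\ge$ or $\le$.* Use Lemma 3 and the inclusion $E^0\subseteq E^1$.

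*Case 2: formula (2).* By Lemma 3, the only $N$ for which $\mathit{Ge}(N)$ holds at $w'$ and $\mathit{Ge}(N+1)$ does not is $|E^{w'}|$. So (2) fails at $w$ iff $|E^{w'}|\prec Z$ is false for some $w'\ge w$.

*Case 3: formula (3).* The sets counted by $\mathit{Ge}_+$ and $\mathit{Ge}_-$ also lie in box $\beta(n)$. At $w'$, the difference of their cardinalities is $\mathit{sum}(E^{w'})$. Argue as in Case 2.

*Case 4: formula (4).* The first conjunct holds at $w$ iff $\mathit{sup}\prec Z$ or $E^{w'}\neq\emptyset$ for all $w'\ge w$. The second holds at $w$ iff $\min(E^{w'})\prec Z$ for all $w'\ge w$ with $E^{w'}\ne\emptyset$. Together they give the claim. The case of *max* is symmetric. ∎

By Lemma 2, part (a) applies to every instance in a model of $\mathit{Fin}_S$, with a suitable frame.

**Lemma 5.** *Let a frame $f$ be embedded in a model $\mathcal M$ of $\mathit{Fin}_S$.*

*(a) Suppose that all atoms true at $w$ lie in $f$. If the body of instance $\mathbf v$ of a rule holds at $w$, then $\mathbf v$ and the values of the terms in the head lie in $f$.*

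*(b) Suppose that all atoms true at 1 lie in $f$, and the $S$-atoms lie in a box of $f$. Then whether $\mathcal M\models\tau^*\Pi$ depends only on $\mathcal N$, $f$, and the atoms true at the two worlds.*

*Proof.* (a) The frame contains $C$ and all integers. So it contains the values of every term whose variables have values in it. Go through the list in (G).

A variable of type (a) is an argument of an atom true at $w$. A variable of type (b) is an integer, since otherwise a term containing it would have no values. A variable of type (c) is a value of a term in earlier variables, or it is $\mathit{op}(E^w)$. In the last case it is an integer, *inf*, *sup*, or a component of a tuple in $E^w$. Such a tuple lies in $f$ by (L).

(b) By (a), instances that do not lie in $f$ are satisfied, because their bodies fail at both worlds. To the other instances apply Lemma 4(b). ∎

### A.3 Canonical models

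Let $\mathcal N$ be a model of PA, let $f$ be a frame over it, and let $H\subseteq T$ be sets of atoms over $f$ that are definable in $\mathcal N$. We define an HT-interpretation $K(f,H,T)$ with domain $f$.

- The ordinary atoms true at 0 and at 1 are those in $H$ and in $T$, respectively. This determines the truth of formulas over $\sigma_0$.
- $\mathit{Start}_F(\mathbf x,\mathbf v,N)$ holds at $w$ iff $N\le0$, or there is a coded increasing sequence of $N$ tuples, beginning with $\mathbf x$, that all satisfy $F$ at $w$.
- *Atleast* and *Atmost* hold at $w$ iff the right-hand sides of $D_1$ do.

Whatever holds at 0 holds at 1. The axioms of groups 1–4, $D_0$ and $D_1$ hold by construction. All relations are definable in $\mathcal N$, so *Ind* holds as well. Thus $K(f,H,T)$ is a model in which $f$ is embedded.

For a fixed formula $G$ and *coded* sets $H,T$, the condition $K(f,H,T)\models G(\mathbf v)$ is expressed by an arithmetical formula in $f,H,T,\mathbf v$. This formula is computed from $G$ and does not depend on $\mathcal N$.

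For sets $H\subseteq T$ of precomputed atoms, define $K(H,T)$ in the same way, with all precomputed terms as the domain and with actual finite sequences. It satisfies the axioms of $HT_\#$. By the axioms of groups 3 and 4, every frame over $\mathbb Z$ can be embedded in it.

**Lemma 6.** *If $T$ is $S$-finite, then $K(H,T)\models\tau^*\Pi$ iff $\langle H,T\rangle\models\tau\Pi$. If, in addition, $T$ lies in an embedded frame $f$, then these conditions are equivalent to $K(f,H,T)\models\tau^*\Pi$.*

*Proof.* Every finite set of precomputed terms lies in a box of an embedded frame. So the first assertion follows from Lemma 4(a), and the second from Lemma 5(b). ∎

The next lemma is the argument of Lifschitz et al. (2001), restricted to $S$-finite sets.

**Lemma 7.** *Programs $\Pi_1,\Pi_2$ are $S$-equivalent iff $\tau\Pi_1$ and $\tau\Pi_2$ are satisfied by the same pairs $\langle H,T\rangle$ with $S$-finite $T$.*

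*Proof.* The if-part is immediate from the definition of a stable model. Conversely, suppose that such a pair satisfies $\tau\Pi_1$ but not $\tau\Pi_2$.

If $\langle T,T\rangle\not\models\tau\Pi_2$, take $\Phi=T$. Then $T$ is stable with $\Pi_1$ and not with $\Pi_2$.

Otherwise $H\ne T$. Take $\Phi=H\cup\{a\to b:a,b\in T\setminus H\}$. The only sets $H'\subseteq T$ with $\langle H',T\rangle\models\Phi$ are $H$ and $T$. So $T$ is stable with $\Pi_2$ and not with $\Pi_1$. ∎

### A.4 Proofs of Theorems 1 and 2

Let $\{i,j\}=\{1,2\}$ and let $R$ be a rule of $\Pi_j$. Take a frame $f$, an integer $n\ge0$, and values $\mathbf v$ in box $n$ for the global variables of $R$. For $m\ge n$, call a pair of coded sets $H\subseteq T$ of atoms over $f$ *$m$-good* if

1. the atoms of $T$ with predicates in $S$ lie in box $n$;
2. $K(f,H,T)\models R_1^\circ(\mathbf x)$ for all rules $R_1$ of $\Pi_i$ and all $\mathbf x$ in box $m$;
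3. $K(f,H,T)\not\models R^\circ(\mathbf v)$.

Let $\mathit{VC}$ be the arithmetical sentence saying that there are no $i,R,f,n,\mathbf v$ for which an $m$-good pair exists for every $m\ge n$.

**Lemma 8.** *A model $\mathcal N$ of PA falsifies $\mathit{VC}$ iff some model with integers $\mathcal N$ satisfies $\mathit{Fin}_S$ and exactly one of $\tau^*\Pi_1$, $\tau^*\Pi_2$. In that case there is such a model of the form $K(f,H,T)$, with all $S$-atoms in a box.*

*Proof. Right-to-left.* Let $\mathcal M$ satisfy $\mathit{Fin}_S$ and $\tau^*\Pi_i$, but not $R^\circ(\mathbf v)$, where $R\in\Pi_j$. By Lemma 2, the tuple $\mathbf v$ and the $S$-atoms lie in some box $n$ of an embedded frame $f$.

For $m\ge n$, let $H$ and $T$ consist of the atoms in box $\beta(m)$ that are true in $\mathcal M$ at 0 and at 1. These sets are coded. By Lemma 4(b), the models $\mathcal M$ and $K(f,H,T)$ satisfy the same instances in box $m$. So the pair is $m$-good.

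*Left-to-right.* Fix $i,R,f,n,\mathbf v$ that falsify $\mathit{VC}$. We carry out the usual proof of König's lemma inside $\mathcal N$. Call a pair of sets of atoms in box $l$ *viable* if, for every $m\ge n$, it is the restriction to box $l$ of an $m$-good pair.

Every viable pair in box $l$ extends to a viable pair in box $l+1$. Otherwise each of its boundedly many extensions would fail for some $m$. An $m$-good pair remains good when $m$ decreases, so all extensions would fail for a common upper bound of these numbers $m$. That contradicts viability. For the same reason, some pair in box 0 is viable.

Choose the viable pair with the least code at each step. The unions $H\subseteq T$ of the chosen sets are definable in $\mathcal N$. For every $m\ge n$, they agree on box $\beta(m)$ with some $m$-good pair.

Hence the $S$-atoms of $K(f,H,T)$ lie in box $n$, and this model satisfies $\mathit{Fin}_S$. By Lemma 4(b), it satisfies all instances of $\Pi_i$ in every box, and it does not satisfy $R^\circ(\mathbf v)$. ∎

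*Proof of Theorem 2(b).* An arithmetical sentence is satisfied by a model iff it is true in the integers of that model. We apply the deduction theorem and the theorem quoted in Section 2.4. They show that (5) is derivable from $\Gamma$ iff no model of $\Gamma$ and $\mathit{Fin}_S$ satisfies exactly one of $\tau^*\Pi_1,\tau^*\Pi_2$. By Lemmas 1 and 8, this means that every model of PA and $\Gamma$ satisfies $\mathit{VC}$. ∎

*Proof of Theorems 1 and 2(a).* We prove a cycle of three implications.

If $\mathit{VC}$ is true, then it belongs to *Std*. By Theorem 2(b), formula (5) is then provable in $HT_\#$.

If (5) is provable in $HT_\#$, then it is satisfied by every $K(H,T)$. When $T$ is $S$-finite, $K(H,T)$ satisfies $\mathit{Fin}_S$. So the programs are $S$-equivalent, by Lemmas 6 and 7.

Finally, suppose that $\mathit{VC}$ is false. Apply Lemma 8 to $\mathbb Z$, and embed the resulting frame in the precomputed terms. The set $T$ is $S$-finite. By Lemma 6, the pair $\langle H,T\rangle$ satisfies exactly one of $\tau\Pi_1,\tau\Pi_2$. So the programs are not $S$-equivalent, by Lemma 7. ∎

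*Proof of Corollary 1.* The first assertion is Theorem 1 with $S=\emptyset$. For the second, suppose also that there are no aggregates. Then the right-to-left part of Lemma 8 does not use the counting predicates of $\mathcal M$. So it applies to HT-interpretations of $\sigma_0$ that satisfy *Std* and *Ind*. Since $\mathit{VC}$ belongs to *Std*, none of them satisfies exactly one of $\tau^*\Pi_1,\tau^*\Pi_2$. ∎

### A.5 Proof of Theorem 3

When dealing with $\Pi_i$, we use the preceding lemmas with $S=P=P_i$. Let $T|_A$ denote the set of atoms of $T$ with predicates in $A$.

A finite set $T$ of $P_i$-atoms is a *model of $\Pi_i$* if $\langle T,T\rangle\models\tau\Pi_i$. For such $T$, define
$$\mathit{Low}_i(T)=\{H|_A: H\subsetneq T,\ \langle H,T\rangle\models\tau\Pi_i\}.$$
Call $T$ a *candidate* if $T|_A\notin \mathit{Low}_i(T)$. A model $T_2$ of $\Pi_2$ *matches* a model $T_1$ of $\Pi_1$ if $T_2|_B=T_1|_B$ and $\mathit{Low}_2(T_2)\subseteq \mathit{Low}_1(T_1)$.

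The next lemma adapts the characterizations of Eiter et al. (2005) and Geibinger and Tompits (2019).

**Lemma 9.** *We have $\Pi_1\sqsubseteq\Pi_2$ iff every candidate for $\Pi_1$ has a match.*

*Proof.* A stable model of $\{\tau\Pi_i\}\cup\Phi$ contains only $P_i$-atoms, because other atoms can be removed from world 0. A model $T$ of $\Pi_i$ is stable for this set iff $\langle T|_A,T|_A\rangle\models\Phi$ and no $Y\in \mathit{Low}_i(T)$ has $\langle Y,T|_A\rangle\models\Phi$. So finite stable models are candidates, and their matches are stable. This proves the if-part.

Conversely, let $T_1$ be a candidate and put $Y_0=T_1|_A$. Let $\Phi$ consist of the formulas $\bigwedge Y\to\bigvee(Y_0\setminus Y)$ for all $Y\in \mathit{Low}_1(T_1)$. For $Y\subseteq Y_0$, we have $\langle Y,Y_0\rangle\models\Phi$ iff $Y\notin \mathit{Low}_1(T_1)$. So $T_1$ is stable with $\Phi$. Any finite stable model of $\{\tau\Pi_2\}\cup\Phi$ with the same $B$-atoms matches it. ∎

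Suppose that the predicates in $A$ do not occur in heads. Then removing $A$-atoms from world 0 of $\langle T,T\rangle$ preserves satisfaction, so $\mathit{Low}_i(T)$ contains all proper subsets of $T|_A$. The candidates are then the finite stable models of $\Pi_i$ with facts over $A$ added. A match of a candidate is just a candidate with the same $B$-atoms. This justifies the remark about user guides in Section 6.

Call a model *classical* if its two worlds coincide.

**Lemma 10.** *Let $\mathcal M$ be a classical model whose true $P_i$-atoms form a set $T$ lying in a box of an embedded frame $f$. Let $H$ be the set of atoms $p(\mathbf d)$ such that $u_p(\mathbf d)$ is true. Then*

*(a) $\mathcal M\models\tau^*\Pi_i$ iff $K(f,T,T)\models\tau^*\Pi_i$;*

*(b) $\mathcal M\models \mathit{Below}_i(\mathbf u)$ iff $H\subsetneq T$ and $K(f,H,T)\models\tau^*\Pi_i$.*

*Proof.* Part (a) follows from Lemma 5(b).

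For (b), we may assume that $H\subseteq T$, so that $H$ is coded. Define $\mathcal M_{\mathbf u}$ over the signature whose ordinary predicates are $P_i$. At world 1, interpret all symbols as in $\mathcal M$. At world 0, interpret
$$p,\quad \mathit{Start}_F,\quad \mathit{Atleast}_F,\quad \mathit{Atmost}_F$$
as $\mathcal M$ interprets
$$u_p,\quad \mathit{Start}_{F[\mathbf u]},\quad \mathit{Atleast}_{F[\mathbf u]},\quad \mathit{Atmost}_F.$$

By induction on $F$, the formula $F[\mathbf u]$ implies $F$ in $\mathcal M$. By $D_0$ and induction on $N$, the relation $\mathit{Start}_{F[\mathbf u]}$ is contained in $\mathit{Start}_F$. The same holds for *Atleast*, by $D_1$. So $\mathcal M_{\mathbf u}$ is an HT-interpretation. By induction on a formula $G$ without *Start*, it holds at 1 iff $\mathcal M\models G$, and at 0 iff $\mathcal M\models G[\mathbf u]$.

The axioms $D_0$ and $D_1$ hold at 1 as in $\mathcal M$. At 0, the axioms for $\mathit{Start}_F$ and $\mathit{Atleast}_F$ follow from the corresponding axioms for $F[\mathbf u]$ in $\mathcal M$. The right-hand side of the axiom for $\mathit{Atmost}_F$ has the same truth value at both worlds, by the inclusion just proved. Finally, all relations of $\mathcal M_{\mathbf u}$ are relations of $\mathcal M$. So *Ind* holds, and $f$ remains embedded.

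Thus $\mathcal M_{\mathbf u}$ is a model. By Lemma 5(b), it agrees with $K(f,H,T)$ on $\tau^*\Pi_i$. ∎

*Proof of the theorem, if-part.* Let $T_1$ be a candidate for $\Pi_1$. Consider the classical interpretations $K(X,X)$ in which the $P_1$-atoms of $X$ are $T_1$ and $\mathit{Def}$ holds. One exists for every choice of $\mathbf v$, because the definitions are not circular. The set $T_2$ of true $P_2$-atoms does not depend on that choice.

By Lemmas 6 and 10, the antecedent of (6) holds in each of these interpretations. Hence so does the consequent. Its first two conjuncts show that $T_2$ is a finite model of $\Pi_2$. As $\mathbf v$ varies, the third shows that $\mathit{Low}_2(T_2)\subseteq \mathit{Low}_1(T_1)$. Now apply Lemma 9.

*Only-if part.* Assume $\Pi_1\sqsubseteq\Pi_2$. Arithmetize "model," "*Low*," "candidate" and "match" for coded sets over a frame $f$, by using $K(f,H,T)\models\tau^*\Pi_i$ in place of $\langle H,T\rangle\models\tau\Pi_i$. Let $\theta$ be the sentence: over every frame, every coded candidate for $\Pi_1$ has a coded match.

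*Claim: $\theta$ is true.* Embed a given frame $f$ in the precomputed terms. By Lemma 6, the arithmetized notions have their intended meaning. A candidate $T_1$ over $f$ has a match $T_2$ by Lemma 9. We need to show that $T_2$ lies in $f$.

Let $H$ consist of the atoms of $T_2$ that lie in $f$. Suppose that the body of an instance of $\Pi_2$ holds at world 0 of $\langle H,T_2\rangle$. Then it holds at 1, and so does the head. By Lemma 5(a), the atoms of the head lie in $f$, so the head holds at 0 too. Thus $\langle H,T_2\rangle\models\tau\Pi_2$.

Moreover, $H|_A=T_1|_A$, and this set does not belong to $\mathit{Low}_1(T_1)$. Hence it does not belong to $\mathit{Low}_2(T_2)$. It follows that $H=T_2$, which proves the claim. So $\theta$ belongs to *Std*.

In any classical model of $\mathit{Fin}_{P_1}$, Lemma 2 defines, without parameters, an embedded frame $f$ and the coded set $T_1$ of true $P_1$-atoms. The defining formulas use no ordinary predicates outside $P_1$. Consider the simulation whose definitions say the following.

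- $P_2\setminus B$ is given by the match of $T_1$ over $f$ that has the least code.
- $\mathbf u'$ is given by the set $H\subsetneq T_1$ with the least code such that $K(f,H,T_1)\models\tau^*\Pi_1$ and $H|_A=T_1|_A$.
- $\mathbf u$ is given by the set $H\subsetneq T_1$ with the least code such that $K(f,H,T_1)\models\tau^*\Pi_1$ and $H|_A$ is the set of $A$-atoms given by $\mathbf v$.

In each case, the predicates are empty if no such set exists.

Let $\mathcal M$ be a classical model of the axioms of $HT_\#$ and of the antecedent of (6). By Lemma 10(a), the set $T_1$ is a model of $\Pi_1$ in the arithmetized sense. It is a candidate, since otherwise Lemma 10(b) and the definition of $\mathbf u'$ would contradict the last conjunct of the antecedent.

By $\theta$, it has a match. So the true $P_2$-atoms of $\mathcal M$ form a match $T_2$. This set is coded, and therefore lies in a box. Then $\mathit{Fin}_{P_2}$ holds by Lemma 3, and $\tau^*\Pi_2$ holds by Lemma 10(a).

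Suppose that $\mathit{Below}_2(\mathbf v)$ holds. By Lemma 10(b), the set of $A$-atoms given by $\mathbf v$ belongs to $\mathit{Low}_2(T_2)$, and hence to $\mathit{Low}_1(T_1)$. So the set $H$ in the definition of $\mathbf u$ exists. By Lemma 10(b) again, $\mathit{Below}_1(\mathbf u)\land\mathbf u=_A\mathbf v$ holds.

Thus (6) is true in every classical model of the axioms, and it is derivable by Gödel's completeness theorem. ∎

### A.6 Proof of Proposition 1

We represent paths through a recursive tree by stable models, as Marek et al. (1994) do. Let $\pi(x,y)=(x+y)^2+x+1$, which is injective on the natural numbers. For functions $a:\omega\to\{0,1\}$ and $b:\omega\to\omega$, define
$$c_0=0,\qquad c_{n+1}=\pi(c_n,\,2b(n)+a(n)).$$
The number $c_n$ is an effective code of the first $n$ values of $a$ and $b$.

By the normal form theorem (Rogers 1967, Chapter 16), every $\Pi^1_2$ set has the form $\{k:\forall a\,\exists b\,\forall n\ \neg\rho(k,c_n)\}$ with recursive $\rho$. By the theorem of Matiyasevich, there is a polynomial $g$ such that $\rho(k,u)$ holds iff $g(k,u,\mathbf z)=0$ for some natural numbers $\mathbf z=z_1,\dots,z_m$.

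Let $B=\{\mathit{nat}/1,a/1\}$, and let $\Pi_1$ consist of
$$\mathit{nat}(0),\qquad \mathit{nat}(X+1)\leftarrow \mathit{nat}(X),\qquad \{a(X)\}\leftarrow \mathit{nat}(X).$$
Given $k$, obtain $\Pi_2$ by adding the rules
$$\begin{aligned}
&\{b(X,Y)\}\leftarrow \mathit{nat}(X)\land \mathit{nat}(Y),\\
&\leftarrow b(X,Y)\land b(X,Y')\land Y\ne Y',\\
&\leftarrow \mathit{nat}(X)\land \mathit{count}\{Y:b(X,Y)\}\le0,\\
&c(0,0),\\
&c(X+1,\pi(U,2\times Y+1))\leftarrow c(X,U)\land b(X,Y)\land a(X),\\
&c(X+1,\pi(U,2\times Y))\leftarrow c(X,U)\land b(X,Y)\land \mathit{not}\ a(X),\\
&\leftarrow c(X,U)\land \mathit{nat}(Z_1)\land\dots\land \mathit{nat}(Z_m)\land g(k,U,\mathbf Z)=0.
\end{aligned}$$

Both programs are safe. The stable models of $\Pi_1$ correspond to all functions $a$. Those of $\Pi_2$ correspond to the pairs $(a,b)$ such that $\rho(k,c_n)$ fails for every $n$. So the inclusion holds iff $k$ belongs to the given set. ∎
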